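\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Poisson generic sequences with multiplicative structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence over $b$ symbols is Poisson generic if the occurrences of a random word of length $k$, seen at scale $b^k$, converge to a Poisson process. We prove that almost every completely multiplicative function with values in the $b$-th roots of unity is Poisson generic. This establishes the random model of Chowla's conjecture at the critical word length. We also determine how much randomness is needed. It suffices to choose at random the values on a set of primes of lower density greater than $1/2$, whatever the other values are, and the constant $1/2$ is best possible. For independent signs with mean $\theta\geq 0$ at the primes, Poisson genericity holds almost surely if $\theta<1/2$ and fails almost surely if $\theta\geq 1/2$. Finally, in the unbiased model, almost surely all words of length $k$ have occurred by position $(1+o(1))kb^k\log b$.
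\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 11K16, 11K65, 60G55

\section{Introduction and statement of results}

Let $b\geq 2$ be an integer and identify the alphabet $A=\{0,\dots,b-1\}$ with $\mathbb{Z}/b\mathbb{Z}$. Given a sequence $a_1a_2\ldots$ over $A$ and a length $k$, we write
\[
W_n=a_na_{n+1}\ldots a_{n+k-1}
\]
for the word at position $n$. The sequence is normal if, for each fixed $k$, every word of length $k$ has asymptotic frequency $b^{-k}$. A finer test of randomness, introduced by Rudnick, compares words of length $k$ with about $b^k$ positions, so that each word is expected only a bounded number of times. For $w\in A^k$ and $S\subseteq[0,\infty)$ let
\[
M_k(w,S)=\#\{n\geq 1:\ n\in b^kS,\ W_n=w\}.
\]
The sequence is \emph{Poisson generic} if, when $w$ is drawn uniformly from $A^k$, the point process $M_k(w,\cdot)$ converges in distribution, as $k\to\infty$, to the Poisson process of intensity one.

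Peres and Weiss proved that almost all sequences are Poisson generic, and that this property is strictly stronger than normality; see~\cite{ABM}. Their metric theorem has been extended to exponentially mixing measures~\cite{ABCMPW} and to certain non-stationary product measures~\cite{HP}. A construction for a single interval $S=[0,\lambda]$ is given in~\cite{BS}.

We study sequences that satisfy $a_{mn}=a_m+a_n$ in $A$ for all $m,n\geq1$. Equivalently, $f(n)=e^{2\pi i a_n/b}$ is a completely multiplicative function, and we call $f$ normal or Poisson generic when the sequence is. Such a sequence is determined by its values $X_p=a_p$ at the primes:
\begin{equation}\label{eq:model}
a_n=\sum_p v_p(n)X_p \pmod b,
\end{equation}
where $v_p$ is the $p$-adic valuation. Thus its first $N$ digits are functions of only about $N/\log N$ of them. The main example is the Liouville function, for which $b=2$ and all $X_p=1$. Its normality is Chowla's conjecture.

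The usual model for that conjecture takes the $X_p$ independent and uniform on~$A$. In this model almost sure normality was proved by Fish~\cite{Fish} for $b=2$, and by Najnudel~\cite{Najnudel} in general. These results concern words of fixed length. To our knowledge it has remained open whether even one completely multiplicative function is Poisson generic. We show that almost all of them are.

\begin{theorem}\label{thm:uniform}
Let $b\geq2$, and let the $X_p$ be independent and uniform on $A$. Then the sequence \eqref{eq:model} is almost surely Poisson generic.
\end{theorem}

If the values at the primes are biased, there is a sharp transition.

\begin{theorem}\label{thm:bias}
Let $f$ be completely multiplicative, and let the $f(p)\in\{-1,1\}$ be independent with mean $\theta$. If $|\theta|<1/2$, then almost surely $f$ is Poisson generic. If $\theta\geq1/2$, then almost surely $f$ is not Poisson generic.
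\end{theorem}

For $\theta>0$ the average of $f$ up to $N$ has order $(\log N)^{\theta-1}$. So the transition occurs at a bias of $(\log N)^{-1/2}$, which is the threshold that Hochman and Paviato~\cite{HP} found for independent digits. Our method does not reach the range $\theta\leq-1/2$. In particular we prove nothing about the Liouville function, which is the case $\theta=-1$.

The positive statements above follow from a result in which the values at almost half of the primes can be prescribed. The lower density of a set $Q$ of primes is $\liminf_{x\to\infty}\#\{p\in Q:p\leq x\}/\pi(x)$.

\begin{theorem}\label{thm:general}
Let $b\geq2$ and let $Q$ be a set of primes of lower density greater than $1/2$. Fix arbitrary values $X_p\in A$ for $p\notin Q$, and let the $X_p$ with $p\in Q$ be independent and uniform on $A$. Then the sequence \eqref{eq:model} is almost surely Poisson generic.

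For $b=2$ there is a set $Q$ of density exactly $1/2$ for which, with $X_p=0$ outside $Q$, the sequence is almost surely not Poisson generic.
\end{theorem}

As in~\cite{ABC}, independence inside short windows of digits takes the place of full independence. Here it holds because a prime larger than $k$ divides at most one of $k$ consecutive integers. As in~\cite{ABM,HP}, we then apply a Poisson approximation theorem. There are two new difficulties. First, changing one $X_p$ changes a positive proportion of the digits, so the bounded differences inequality used in those two papers gives no concentration. We condition on the small primes and compute a variance instead. Second, two distant windows may share so many primes that their probability of carrying the same word is exponentially larger than $b^{-k}$. It is therefore not enough to know that most pairs of windows are independent. We show that very large shared primes force one window to be a rational dilate of the other. Together with the theorem of Matom\"aki and Radziwi{\l}{\l}~\cite{MR}, this implies that almost every window keeps a positive proportion of independent digits against \emph{every} disjoint window.

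Poisson genericity is a statement about most words. The same estimates give a statement about all words. Let $T_k$ be the least $N$ such that every word of length $k$ is among $W_1,\dots,W_N$.

\begin{theorem}\label{thm:cover}
In the setting of Theorem~\ref{thm:uniform}, almost surely
\[
\limsup_{k\to\infty}\frac{T_k}{kb^k\log b}\leq1 .
\]
\end{theorem}

For independent uniform digits $kb^k\log b$ is the true size of $T_k$; see~\cite{Mori}. We do not prove the matching lower bound in the multiplicative model, although Theorem~\ref{thm:uniform} implies $T_k/b^k\to\infty$.

In Section~\ref{sec:bias} we prove Theorems~\ref{thm:uniform} and~\ref{thm:bias}, assuming the first part of Theorem~\ref{thm:general}. Sections~\ref{sec:general} and~\ref{sec:cover} contain the proofs of Theorems~\ref{thm:general} and~\ref{thm:cover}.

\section{Proof of Theorems~\ref{thm:uniform} and~\ref{thm:bias}}\label{sec:bias}

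Theorem~\ref{thm:uniform} is the case of Theorem~\ref{thm:general} in which $Q$ contains all primes.

The function in Theorem~\ref{thm:bias} can be generated in two steps. Put each prime in a set $Q$ independently with probability $1-|\theta|$. Then choose independent uniform signs on $Q$, and let $f(p)$ be the sign of $\theta$ outside $Q$. Almost surely $Q$ has density $1-|\theta|$. Hence the case $|\theta|<1/2$ follows from the first part of Theorem~\ref{thm:general} and Fubini's theorem.

The case $\theta=1$ is trivial, so assume from now on that $1/2\leq\theta<1$. In this section words are written over $\{-1,1\}$, and for a word $w$ of length $k$ we put
\[
Y(w)=k^{-\theta}(w_1+\dots+w_k).
\]

\begin{lemma}\label{lem:moments}
There are a constant $K$ and an almost surely positive random variable $\gamma$ with the following property. For every positive integer $\lambda$, with $N=\lambda2^k$,
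\[
\lim_{k\to\infty}\frac1N\sum_{n\leq N}Y(W_n)=\gamma\quad\text{almost surely},
\qquad
\limsup_{k\to\infty}\ \EE\,\frac1N\sum_{n\leq N}Y(W_n)^2\leq K .
\]
\end{lemma}

\begin{proof}
We use the following case of a theorem of Granville and Koukoulopoulos~\cite[Theorem~1]{GK}. If $f$ is completely multiplicative, $|f|\leq1$, $0<\theta\leq 1$, and
\[
\sum_{p\leq x}f(p)\log p=\theta x+O\big(x/(\log x)^3\big),
\]
then
\[
\sum_{n\leq x}f(n)=\Big(\frac{c_0}{\Gamma(\theta)}+o(1)\Big)x(\log x)^{\theta-1},
\qquad
c_0=\prod_p\Big(1-\frac{f(p)}p\Big)^{-1}\Big(1-\frac1p\Big)^{\theta}.
\]
The hypothesis holds almost surely, by Hoeffding's inequality and the prime number theorem. Also $\sum_p(f(p)-\theta)/p$ converges almost surely, so $c_0>0$. Since
\[
\sum_{n\leq N}Y(W_n)=k^{1-\theta}\sum_{n\leq N}f(n)+O(k^2),
\]
the first claim holds with $\gamma=c_0(\log2)^{\theta-1}/\Gamma(\theta)$.

Now let $1\leq h<k$, and let $Q$ be the random set above. Given $Q$, the expectation of $f(m)f(m+h)$ is zero if some $p\in Q$ divides $m(m+h)$ exactly once. For $p\nmid 2h$, the integers $m$ with $v_p(m(m+h))=1$ form a set of residue classes modulo $p^2$ of density $g(p)=2(p-1)/p^2$. We sieve out these classes using the fundamental lemma of the sieve~\cite[Chapter~6]{IK}, with primes up to $N^{1/100}$ and level $N^{1/4}$. The remainder attached to a squarefree $d$ is $O(d^2)$. Thus, uniformly in $Q$ and $h$, the number of $m\leq2N$ that remain is
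\[
\ll N\prod_{\substack{p\in Q,\ p\nmid2h\\ p\leq N^{1/100}}}(1-g(p))+N^{3/4}.
\]
Averaging over $Q$ gives
\begin{align*}
\sum_{m\leq2N}\big|\EE f(m)f(m+h)\big|
&\ll N\prod_{\substack{p\nmid2h\\ p\leq N^{1/100}}}\big(1-(1-\theta)g(p)\big)+N^{3/4}\\
&\ll N(\log N)^{2\theta-2}\Big(\frac h{\varphi(h)}\Big)^2 .
\end{align*}
We have $\sum_{h<k}(h/\varphi(h))^2\ll k$ and $\log N\gg k$. So the expectation in the second claim is $\ll k^{-2\theta}(k+k^{2\theta})\ll1$, with a constant independent of $\lambda$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:bias}]
Let $N=\lambda2^k$, let $\nu(w)=M_k(w,[0,\lambda])/N$, and put
\[
V_\lambda=\liminf_{k\to\infty}\sum_w\nu(w)Y(w)^2 .
\]
By Lemma~\ref{lem:moments} and two applications of Fatou's lemma, $\liminf_{\lambda\to\infty}V_\lambda$ is almost surely finite.

Suppose that $f$ is Poisson generic, and let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$. As $k\to\infty$,
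\[
\sum_w|\nu(w)-2^{-k}|=\frac{2}{2^{k}}\sum_w\Big(1-\frac{M_k(w,[0,\lambda])}{\lambda}\Big)^+
\longrightarrow2\,\EE\Big(1-\frac{\Pi_\lambda}\lambda\Big)^+\leq\frac2{\sqrt\lambda}.
\]
Under the uniform measure $Y$ has mean zero and second moment $k^{1-2\theta}\leq1$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_w\nu(w)Y(w)\Big)^2\leq\Big(\sum_w|\nu(w)-2^{-k}|\Big)\Big(1+\sum_w\nu(w)Y(w)^2\Big).
\]
Outside a null set this gives $\gamma^2\leq2\lambda^{-1/2}(1+V_\lambda)$ for all $\lambda$, and hence $\gamma=0$. As $\gamma>0$ almost surely, Poisson genericity has probability zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The second part follows from what we have just proved for $\theta=1/2$, by the two-step construction of $f$ and Fubini's theorem. We turn to the first part.

Let $\delta$ be the lower density of $Q$, and fix $\alpha$ with $1/2<\alpha<\delta$. By partial summation, as $u\to\infty$ and uniformly in $v\geq u$,
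\begin{equation}\label{eq:mertens}
\sum_{\substack{p\in Q\\u<p\leq v}}\frac1p\geq(\delta-o(1))\log\frac{\log v}{\log u}-o(1).
\end{equation}
By Mertens' theorem we can fix $D$ so that $\sigma=\prod_{p\leq D}(1-1/p)$ is at least $20/D$. Put
\[
c=\sigma/30,\qquad C=\lceil4/c\rceil\geq120,\qquad y=k^C.
\]
Throughout, $k$ is large and $N$ is an integer with
\begin{equation}\label{eq:range}
b^k\leq N\leq k^2b^k.
\end{equation}
The estimates in the lemmas are uniform in $N$.

A prime is \emph{active} if it belongs to $Q$ and exceeds $y$. The \emph{key} of an integer is its largest active prime factor, if it has one. The \emph{window} of $n$ is $\{n,\dots,n+k-1\}$, and we say that a prime divides the window if it divides one of its elements. Let
\[
Z_n=\{0\leq i<k:\ n+i\text{ has no active prime factor}\}.
\]
We first show that the sets $Z_n$ are usually small, and that two of them rarely meet.

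\begin{lemma}\label{lem:sieve}
If $T\subseteq\{0,\dots,k-1\}$ has $j$ elements, where $1\leq j\leq\sqrt k$, then
\begin{equation}\label{eq:sieve}
\#\{n\leq N:\ T\subseteq Z_n\}\leq3N(j/k)^{\alpha j}.
\end{equation}
Moreover, for fixed $B\geq1$ and uniformly over all $n$ with $|Z_n|\leq\sqrt k$,
\begin{equation}\label{eq:expmoment}
\sum_{m\leq N}\big(B^{|Z_n\cap Z_m|}-1\big)=o(N).
\end{equation}
\end{lemma}

\begin{proof}
We use Brun's pure sieve. Let $z=\exp(k/(j\log^2k))$, let $R=Q\cap(y,z]$, and let $H=\sum_{p\in R}1/p$. Since $\log(k/j)\geq\frac12\log k$, inequality \eqref{eq:mertens} and Mertens' theorem give
\[
\alpha\log(k/j)\leq H\leq\log k .
\]
If $T\subseteq Z_n$, then $n$ avoids $j$ distinct residue classes modulo each $p\in R$. Let $s$ be the least even integer with $s\geq10j\log k$. By the Bonferroni inequalities, truncated at products of $s$ primes, the number of such $n\leq N$ is at most
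\[
N\prod_{p\in R}\Big(1-\frac jp\Big)+N\frac{(jH)^{s+1}}{(s+1)!}+(1+jz)^s.
\]
The first term is at most $Ne^{-jH}\leq N(j/k)^{\alpha j}$. The second is at most $N(e/10)^{s}\leq Nk^{-10j}$. The third is $\exp(O(k/\log k))=N^{o(1)}$, whereas $N(j/k)^{\alpha j}=N^{1-o(1)}$. This proves \eqref{eq:sieve}.

Next, $B^{|Z_n\cap Z_m|}-1$ is the sum of $(B-1)^{|T|}$ over the nonempty sets $T\subseteq Z_n\cap Z_m$. Hence the left side of \eqref{eq:expmoment} is at most
\[
3N\sum_{1\leq j\leq\sqrt k}\Big(\frac{e\sqrt k}j\Big)^jB^j\Big(\frac jk\Big)^{\alpha j}
\leq3N\sum_{j\geq1}\big(eBk^{1/2-\alpha}\big)^j=o(N).\qedhere
\]
\end{proof}

Call an integer \emph{marked} if it has no prime factor up to $D$ and has a prime factor $p\in Q$ with $p>N^{3/5}$. For a marked integer up to $2N$, this prime is unique and is the key. Let $h=\lfloor k/5\rfloor$. We say that $n\leq N$ is \emph{good} if
\begin{enumerate}[(i)]
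\item $n\geq N/k$;
\item no element of the window of $n$ is divisible by the square of a prime $p>y$;
\item $|Z_n|\leq\sqrt k$;
\item each of the five blocks $[n+jh,n+(j+1)h)$, $0\leq j\leq4$, contains at least $\sigma h/5$ marked integers.
\end{enumerate}
This property does not depend on the values $X_p$.

\begin{lemma}\label{lem:good}
All but $o(N)$ integers $n\leq N$ are good.
\end{lemma}

\begin{proof}
Condition (i) excludes at most $N/k$ integers, and (ii) excludes at most $2kN\sum_{p>y}p^{-2}=o(N)$. By \eqref{eq:sieve} with $j=1$ we have $\sum_{n\leq N}|Z_n|\leq3Nk^{1-\alpha}=o(N\sqrt k)$, which deals with (iii).

For (iv) we use the following consequence of~\cite[Theorem~1]{MR}. Let $h\to\infty$ and $X\geq h$. Uniformly over multiplicative functions $g:\mathbb{N}\to[-1,1]$, for all but $o(X)$ integers $x\in[X,2X]$,
\[
\frac1h\sum_{x\leq m<x+h}g(m)=\frac1X\sum_{X\leq m\leq2X}g(m)+o(1).
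\]
The indicator of the marked integers is the difference of two such functions. One is the indicator of having no prime factor up to $D$. The other is the indicator of having neither such a factor nor a prime factor in $Q\cap(N^{3/5},\infty)$. For $N/(2k)\leq X\leq N$, the number of marked integers in $[X,2X]$ is at least
\[
(\sigma+o(1))X\sum_{\substack{p\in Q\\N^{3/5}<p\leq N^{0.99}}}\frac1p\geq\frac{\sigma X}4,
\]
by \eqref{eq:mertens}, because $\delta>1/2$ and $\log1.65>1/2$. Summing over dyadic $X$, only $o(N)$ intervals of length $h$ starting in $[N/k,2N]$ contain fewer than $\sigma h/5$ marked integers. Each of them excludes at most five values of $n$.
\end{proof}

The next lemma has no exceptional pairs, which is essential for what follows.

\begin{lemma}\label{lem:private}
Let $n$ be good and let $m\leq N$ satisfy $|m-n|\geq k$. Then at least $ck$ elements of the window of $n$ have a key that does not divide the window of $m$.
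\end{lemma}

\begin{proof}
Let $I$ be the set of $i\in\{0,\dots,k-1\}$ such that $n+i$ is marked and its key divides the window of $m$. By (iv) we may assume that $I$ is not empty. For $i\in I$, with key $p$, write $n+i=pl_i$ and $m+i'=pl_i'$, where $0\leq i'<k$. Then $l_i,l_i'\leq2N^{2/5}$ and
\[
|l_i'n-l_im|=|l_ii'-l_i'i|\leq2kN^{2/5}.
\]
For $i,j\in I$ it follows that
\[
n\,|l_i'l_j-l_j'l_i|=|l_j(l_i'n-l_im)-l_i(l_j'n-l_jm)|\leq8kN^{4/5}<n .
\]
So all the fractions $l_i'/l_i$ are equal, say to $u/v$ in lowest terms, and
\[
v(m+i')=u(n+i)\qquad\text{for all }i\in I.
\]
The two windows are disjoint, so $u\neq v$.

Suppose that $v\geq2$. Then $v$ divides the marked integers $n+i$ with $i\in I$. Thus $v>D$ and $|I|\leq k/D+1\leq\sigma k/20+1$. The window contains at least $\sigma h$ marked integers, and $\sigma h-|I|\geq ck$.

Suppose that $v=1$. Then $u\geq2$, and two elements of $I$ differ by less than $k/2$. So the integers $n+i$ with $i\in I$ miss either the first or the last block in (iv). That block contains at least $\sigma h/5\geq ck$ marked integers.
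\end{proof}

For distinct good $n,m$, write $n\sim m$ if some active prime divides both windows. A window has $O(k^2)$ prime divisors, and an active prime divides at most $k(N/y+1)$ windows. Therefore
\begin{equation}\label{eq:degree}
\#\{m:\ m\sim n\}\ll Nk^{3-C}.
\end{equation}
Let $t(n,m)$ be the number of elements of the window of $n$ that have a key dividing the window of $m$, and put
\[
r(n,m)=\min\big\{|Z_n\cap Z_m|+t(n,m)+t(m,n),\ (1-c)k\big\}.
\]

\begin{lemma}\label{lem:pairs}
We have
\[
\sum_{n\sim m}b^{3|Z_n\cap Z_m|}\ll N^2k^{-50}
\qquad\text{and}\qquad
\sum_{n\sim m}b^{r(n,m)}\ll N^2k^{-50}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{eq:degree}, and \eqref{eq:expmoment} with $B=b^6$, the first sum is $\ll N^2k^{(3-C)/2}$.

Fix $n$. If $t(n,m)\geq j$, then for some $j$ of the keys in the window of $n$, the integer $m$ lies in one of $k$ residue classes modulo each of them. These keys are distinct and exceed $y$, so
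\begin{equation}\label{eq:crt}
\#\{m\leq N:\ t(n,m)\geq j\}\leq k^{2j}(Ny^{-j}+1).
\end{equation}
Let $J=\lceil\log N/\log y\rceil$. For $j=J$ the right side is at most $2k^2N^{2/C}$. Since $b^{r(n,m)}\leq N^{1-c}$ and $2/C\leq c/2$, the pairs with $\max\{t(n,m),t(m,n)\}\geq J$ contribute at most $4k^2N^{2-c/2}$ to the second sum.

For the other pairs we use
\[
b^{r(n,m)}\leq b^{3|Z_n\cap Z_m|}+b^{3t(n,m)}+b^{3t(m,n)}.
\]
The first term has been estimated, and the other two are symmetric. For $j<J$ we have $Ny^{-j}>1$. So \eqref{eq:degree} and \eqref{eq:crt} give
\[
\sum_{\substack{n\sim m\\t(n,m)<J}}b^{3t(n,m)}\ll N^2k^{3-C}+N^2\sum_{j\geq1}\big(b^3k^{2-C}\big)^j\ll N^2k^{3-C}.\qedhere
\]
\end{proof}

We now bring in the random values. Write $\PP'$ and $\EE'$ for probability and expectation conditional on all $X_p$ with $p$ not active. All bounds below are uniform in these values. We use one observation repeatedly. Suppose that a prime is active, divides one integer of a given collection exactly once, and divides no other integer of the collection. Then, given the values at all other primes, the digit at that integer is uniform, while the other digits of the collection are fixed.

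\begin{lemma}\label{lem:law}
Let $n$ and $m$ be distinct good integers.
\begin{enumerate}[(a)]
\item Under $\PP'$ the digits $a_{n+i}$ with $i\in Z_n$ are constant, and the other digits of $W_n$ are independent and uniform.
\item If $|m-n|<k$, then $\PP'(W_n=W_m)\leq b^{\sqrt k-k}$.
\item If $|m-n|\geq k$, then $\PP'(W_n=W_m)\leq b^{r(n,m)-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), a key divides its integer exactly once. Since $y>2k$, it divides no other integer within distance $2k$. This gives (a).

For (b) assume $n<m$. Condition on all values except those at the keys of the window of $m$, and reveal these from left to right. For $i\notin Z_m$, the digit $a_{n+i}$ is known before $a_{m+i}$ is revealed, and they agree with probability $1/b$. By (iii) there are at least $k-\sqrt k$ such indices.

For (c), call a key private if it divides only one element of the union of the two windows. For each $i$ such that $n+i$ or $m+i$ has a private key, select one such key, and condition on the values at all unselected primes. The equalities $a_{n+i}=a_{m+i}$ at these indices are then independent, each with probability $1/b$. Any remaining index lies in $Z_n\cap Z_m$ or is counted by $t(n,m)$ or $t(m,n)$. By Lemma~\ref{lem:private} at most $(1-c)k$ indices remain. So at most $r(n,m)$ remain.
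\end{proof}

Let $(I_x)$ be a finite family of indicator variables. A \emph{dependency graph} for it is a graph on the indices such that two disjoint subfamilies with no edge between them are independent. Writing $x\sim x'$ for adjacency and $\mu=\sum_x\EE I_x$, the Chen--Stein bound of Arratia, Goldstein and Gordon~\cite[Theorem~1]{AGG} gives
\begin{equation}\label{eq:agg}
\Big|\PP\Big(\sum_xI_x=0\Big)-e^{-\mu}\Big|
\leq\sum_x(\EE I_x)^2+\sum_{x\sim x'}\big(\EE I_x\,\EE I_{x'}+\EE(I_xI_{x'})\big),
\end{equation}
where the last sum is over ordered pairs. Under $\PP'$, the word $W_n$ depends only on the values at the active primes dividing its window. So our relation $\sim$ is a dependency graph for any family of events indexed by good $n$, the $n$-th of which is determined by $W_n$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:general}]
Write $\EE_w$ for the average over $w\in A^k$. By Kallenberg's criterion~\cite{Kallenberg}, a sequence is Poisson generic provided that, for every finite union $S$ of bounded intervals with rational endpoints,
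\[
\EE_wM_k(w,S)\to|S|\qquad\text{and}\qquad b^{-k}\#\{w:\ M_k(w,S)=0\}\to e^{-|S|}.
\]
The first condition holds for every sequence. There are countably many sets $S$, so it suffices to prove the second condition almost surely for a fixed $S$.

Choose a positive integer $\lambda$ with $S\subseteq[0,\lambda]$, and take $N=\lambda b^k$. Let $G$ be the set of good integers in $b^kS$, and let
\[
F_k=b^{-k}\#\{w:\ W_n\neq w\text{ for all }n\in G\}.
\]
By Lemma~\ref{lem:good} the discarded positions carry only $o(b^k)$ words. So we must show that $F_k\to e^{-|S|}$ almost surely.

Put $q_n(w)=\PP'(W_n=w)$ and $\mu(w)=\sum_{n\in G}q_n(w)$. By Lemma~\ref{lem:law}(a), $q_n(w)$ equals $b^{|Z_n|-k}$ if $w$ has the prescribed digits on $Z_n$, and is zero otherwise. Hence
\begin{equation}\label{eq:q}
\EE_wq_n(w)=b^{-k},\qquad\EE_w\,q_n(w)q_m(w)\leq b^{|Z_n\cap Z_m|-2k}.
\end{equation}
Thus $\EE_w\mu(w)=|G|b^{-k}\to|S|$. By \eqref{eq:expmoment}, the variance of $\mu(w)$ over $w$ is at most
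\[
b^{-2k}\sum_{n,m\in G}\big(b^{|Z_n\cap Z_m|}-1\big)=o(1).
\]
It follows that $L_k=\EE_we^{-\mu(w)}$ tends to $e^{-|S|}$, uniformly in the conditioning.

Apply \eqref{eq:agg} under $\PP'$ to the events $W_n=w$, $n\in G$, and average over $w$. By \eqref{eq:q} and Lemma~\ref{lem:law},
\[
|\EE'F_k-L_k|\leq b^{-2k}\Big((2k+1)Nb^{\sqrt k}+\sum_{n\sim m}\big(b^{|Z_n\cap Z_m|}+b^{r(n,m)}\big)\Big).
\]
By Lemma~\ref{lem:pairs} this is $O(k^{-50})$.

Next take two independent uniform words $w^{(1)},w^{(2)}$, and apply \eqref{eq:agg} to the events $W_n=w^{(j)}$ indexed by $(n,j)\in G\times\{1,2\}$. Distinct indices $(n,j)$ and $(m,j')$ are adjacent if $n=m$ or $n\sim m$. The terms with $j=j'$ have just been estimated. For $j\neq j'$, both $q_n(w^{(j)})q_m(w^{(j')})$ and $\PP'(W_n=w^{(j)},W_m=w^{(j')})$ have average exactly $b^{-2k}$ over the two words. By \eqref{eq:degree} these terms contribute $O(k^{3-C})$. We obtain
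\[
\EE'F_k^2=L_k^2+O(k^{-50}).
\]
Together the two estimates give $\EE'(F_k-L_k)^2\ll k^{-50}$. By Chebyshev's inequality, $\PP(|F_k-L_k|>1/k)\ll k^{-48}$. The Borel--Cantelli lemma now shows that $F_k\to e^{-|S|}$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

We keep the notation of Section~\ref{sec:general}, with $Q$ the set of all primes. The error in \eqref{eq:agg} is too large for a union bound over all words. We replace it by Janson's form of Suen's inequality~\cite[Theorem~2]{Janson}, which states, in the setting of \eqref{eq:agg}, that
\begin{equation}\label{eq:suen}
\PP\Big(\sum_xI_x=0\Big)\leq\exp\big(-\mu+\Delta e^{2\rho}\big),
\end{equation}
where
\[
\Delta=\frac12\sum_{x\sim x'}\EE(I_xI_{x'}),\qquad\rho=\max_x\sum_{x'\sim x}\EE I_{x'}.
\]
A word $w$ has period $d$ if $w_i=w_{i+d}$ whenever both sides are defined.

\begin{lemma}\label{lem:missing}
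Uniformly for $N$ in the range \eqref{eq:range}, and for words $w\in A^k$ with no period $d\leq\sqrt k/2$,
\[
\PP(W_n\neq w\text{ for all }n\leq N)\leq\exp\big(-(1-o(1))Nb^{-k}\big).
\]
\end{lemma}

\begin{proof}
The number of integers up to $x$ with no prime factor above $y$ is $O(xe^{-u/2})$, where $u=\log x/\log y$; see~\cite[Chapter~III.5]{Tenenbaum}. For $x=2N$ we have $u\gg k/\log k$. With Lemma~\ref{lem:good}, this shows that the set $G$ of good $n$ with $Z_n=\emptyset$ has $(1-o(1))N$ elements.

Apply \eqref{eq:suen} under $\PP'$ to the events $W_n=w$, $n\in G$. Each has probability $b^{-k}$. So $\mu=(1-o(1))Nb^{-k}$, and $\rho\ll k^{5-C}$ by \eqref{eq:degree}. It remains to prove that $\Delta=o(1)$.

Let $n,m\in G$ with $d=|m-n|>0$. If $d<k$, then $W_n=W_m=w$ is possible only when $d$ is a period of $w$. In that case it has probability $b^{-k-d}$, since the $k+d$ digits involved are independent and uniform. If $d\geq k$, condition on all values except those at the $k-t(n,m)$ keys of the window of $n$ that do not divide the window of $m$. This fixes $W_m$ and gives
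\[
\PP'(W_n=W_m=w)\leq b^{t(n,m)-2k}\leq b^{r(n,m)-2k},
\]
because $t(n,m)\leq(1-c)k$ by Lemma~\ref{lem:private}. By Lemma~\ref{lem:pairs} and \eqref{eq:range},
\[
\Delta\ll Nb^{-k-\sqrt k/2}+N^2b^{-2k}k^{-50}=o(1).
\]
All bounds are uniform in the conditioning, which can therefore be removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $\varepsilon>0$ and let $N=\lceil(1+\varepsilon)kb^k\log b\rceil$. By Lemma~\ref{lem:missing}, the probability that some word of length $k$ with no period up to $\sqrt k$ is missing from $W_1,\dots,W_N$ is at most $b^{-\varepsilon k+o(k)}$.

There are at most $2b^{\sqrt k}$ other words. Let $w$ be one of them, with least period $d\leq\sqrt k$. Append to $w$ a symbol different from $w_{k+1-d}$, and call the result $w'$. Suppose that $w'$ has a period $d'\leq\sqrt k$. The theorem of Fine and Wilf~\cite{FW} says that a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$. Applied to $w$, it shows that $d$ divides $d'$. The appended symbol then equals $w_{k+1-d'}=w_{k+1-d}$, a contradiction.

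So Lemma~\ref{lem:missing} applies to $w'$, with $k+1$ in place of $k$ and the same $N$. Every occurrence of $w'$ begins with an occurrence of $w$. Hence $w$ is missing with probability at most $b^{-k/b}$ for large $k$. Altogether,
\[
\PP(T_k>N)\leq b^{-\varepsilon k+o(k)}+2b^{\sqrt k-k/b}.
\]
This is summable in $k$. The theorem follows from the Borel--Cantelli lemma, on letting $\varepsilon$ tend to zero along a sequence.
\end{proof}

\end{document}
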